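\documentclass{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\H{\mathcal H}
\def\U{\mathscr U}
\def\dom{\mathcal D}
\def\ltwo{\mathsf{L}^{2}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Absolute continuity for time changes of horocycle flows\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that time changes of class $C^2$ of the horocycle flow of a
compact hyperbolic surface have purely absolutely continuous spectrum on the functions
of mean zero. It consists of a change of variable and an integration by parts on the
space of horocycle arcs. The argument also applies to surfaces of finite volume, with
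no smallness condition on the time change.
\end{abstract}

\textbf{2020 Mathematics Subject Classification:} 37A17, 37A30, 37C10, 37D40.

\smallskip

\textbf{Keywords:} Horocycle flow, time change, absolutely continuous spectrum.

%--------------------------------------------------------------------------------------
\section{Introduction}
%--------------------------------------------------------------------------------------

The question of the spectral type of time changes of horocycle flows goes back to
A.~G.~Kushnirenko \cite{Kus74} and to A.~Katok and J.-P.~Thouvenot
\cite[Conj.~6.8]{KT06}. For compact surfaces, R.~Tiedra de Aldecoa proved in
\cite{Tie15} that every time change of class $C^3$ has purely absolutely continuous
spectrum, apart from the eigenvalue carried by the constants. We know of two routes to
results of this kind. The first, taken in \cite{Tie12,Tie15,Tie17}, is to construct a
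conjugate operator and to invoke Mourre theory. The second, due to G.~Forni and
C.~Ulcigrai \cite{FU12} and put in abstract form by L.~D.~Simonelli \cite{Sim18}, is to
compute how the time-changed flow shears short geodesic arcs, as in B.~Marcus's proof of
mixing \cite{Mar77}, and to deduce by a bootstrap argument that the correlations of
coboundaries are square integrable.

The aim of this note is to give a more direct proof. We write the correlations in the
time parameter of the \emph{original} horocycle flow. The time change then enters only
through a bounded weight and through the time $\tau$ needed to traverse a horocycle arc.
The geodesic flow dilates these arcs, so the derivatives of $\tau$ under its action are
ordinary ergodic integrals. One integration by parts then gives the required decay.

Section \ref{sec_compact} contains the complete proof for compact surfaces. Its
conclusion, Theorem \ref{thm_compact}, covers all time changes of class $C^2$, and so
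contains the theorem of \cite{Tie15} on horocycle flows (the other two examples of that
paper, skew products and Furstenberg transformations, are not considered here). Besides
calculus, we use the unique ergodicity of the horocycle flow, the spectral theorem and
Plancherel's theorem. The discussion after Theorem \ref{thm_compact} says what is taken
from earlier proofs and what is removed. In Theorem \ref{thm_finite} of Section
\ref{sec_finite}, we show that ergodicity can replace unique ergodicity. This extends the
result to surfaces of finite volume without Kushnirenko's smallness condition, a case
left open in \cite[Sec.~3]{Tie15} and \cite[Sec.~3.1]{Sim18}.

%--------------------------------------------------------------------------------------
\section{Time changes of horocycle flows}\label{sec_compact}
%--------------------------------------------------------------------------------------

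Let $M$ be the unit tangent bundle of a compact connected oriented hyperbolic surface,
and let $\mu$ be its normalised volume. We write $\{h_u\}_{u\in\R}$ for either of the two
horocycle flows, $\{g_s\}_{s\in\R}$ for the geodesic flow, and $X_1$, $X_2$ for their
respective vector fields, regarded as derivations. Both flows preserve $\mu$. After
reversing the direction of the geodesic flow if necessary, one has
\cite[Sec.~IV.1]{BM00}
\begin{equation}\label{eq_com}
h_{\e^su}\circ g_s=g_s\circ h_u,\qquad s,u\in\R.
\end{equation}
For $\varphi\in C(M)$, set
$$
I_\varphi(p,u):=\int_0^u\varphi(h_vp)\,\d v,\qquad(p,u)\in M\times\R.
$$
By a theorem of H.~Furstenberg \cite{Fur73}, the horocycle flow is uniquely ergodic. That
is, for each $\varphi\in C(M)$,
\begin{equation}\label{eq_ue}
\lim_{|u|\to\infty}u^{-1}I_\varphi(p,u)=\int_M\varphi\,\d\mu
\quad\hbox{uniformly in $p\in M$.}
\end{equation}

We study the flow $\{\widetilde h_t\}_{t\in\R}$ of the vector field $fX_1$ under the
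following assumption, which holds for every $f\in C^2\big(M;(0,\infty)\big)$.

\begin{Assumption}[Time change]\label{ass_f}
The functions $f:M\to(0,\infty)$ and $X_2f$ are of class $C^1$.
\end{Assumption}

Put $\rho:=1/f$ and $\tau:=I_\rho$. For each $p$, the map $u\mapsto\tau(p,u)$ is an
increasing diffeomorphism of $\R$, and
\begin{equation}\label{eq_tau}
\widetilde h_{\tau(p,u)}\,p=h_up,\qquad
\partial_u\tau(p,u)=\rho(h_up),\qquad
\|f\|_\infty^{-1}|u|\le|\tau(p,u)|\le\|\rho\|_\infty|u|.
\end{equation}
Since $\rho fX_1=X_1$ has divergence zero, the flow $\{\widetilde h_t\}_{t\in\R}$
preserves the measure $\rho\mu$. Stone's theorem thus provides a self-adjoint operator
$\widetilde H$ in $\widetilde\H:=\ltwo(M,\rho\mu)$ such that
$\e^{it\widetilde H}\varphi=\varphi\circ\widetilde h_t$. Its domain $\dom(\widetilde H)$
contains $C^1(M)$, on which $\widetilde H=-ifX_1$. The scalar product
$\langle\,\cdot\,,\,\cdot\,\rangle$ of $\widetilde\H$ is antilinear in the first argument.

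Think of $(p,u)\in M\times\R$ as the horocycle arc from $p$ to $h_up$. By \eqref{eq_com},
the geodesic flow acts on these arcs by
$$
S_s(p,u):=(g_sp,\e^su),\quad\hbox{with generator}\quad Z:=X_2+u\,\partial_u.
$$
We equip $M\times\R$ with the measure $\d m:=\d\mu\,\d u$ and record three rules for
computing with $Z$.

\begin{Lemma}[Dilation of arcs]\label{lem_Z}
Let $\varphi\in C^1(M)$, and let $F\in C^1(M\times\R)$ have compact support. Then,
\begin{enumerate}
\item[(a)] $Z\big(\varphi(h_up)\big)=(X_2\varphi)(h_up)$,
\item[(b)] $ZI_\varphi=I_{(1+X_2)\varphi}$,
\item[(c)] $\int(1+Z)F\,\d m=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Relation \eqref{eq_com}, the substitution $v\mapsto\e^sv$ and the invariance of $\mu$
under $g_s$ give
$$
\varphi(h_{\e^su}\,g_sp)=\varphi(g_sh_up),\qquad
I_\varphi\circ S_s=\e^sI_{\varphi\circ g_s},\qquad
\e^s\!\int F\circ S_s\,\d m=\int F\,\d m.
$$
Differentiate these identities at $s=0$.
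\end{proof}

The next lemma is the only estimate we need. The letter $C$ denotes constants which
depend only on $M$, $f$, $\varphi$ and $\psi$.

\begin{Lemma}[Decay of correlations]\label{lem_decay}
Let $f$ satisfy Assumption \ref{ass_f}, let $\varphi,\psi\in C^1(M)$, and set
$c(t):=\big\langle\psi,\e^{it\widetilde H}\varphi\big\rangle$. Then, $|c'(t)|\le C/|t|$
for $|t|$ large.
\end{Lemma}

\begin{proof}
Two applications of Lemma \ref{lem_Z}(b) give $Z\tau=I_{(1+X_2)\rho}$ and
$Z^2\tau=I_{(1+X_2)^2\rho}$. Since $g_s$ preserves $\mu$, the function $(1+X_2)\rho$ has
mean $\kappa:=\int_M\rho\,\d\mu>0$. So, by \eqref{eq_ue}, there is $u_0>0$ such that
\begin{equation}\label{eq_phase}
|Z\tau|\ge\kappa|u|/4\quad\hbox{for $|u|\ge u_0$,}\qquad\hbox{while}\qquad
|Z^2\tau|\le\big\|(1+X_2)^2\rho\big\|_\infty|u|\quad\hbox{for all $u$.}
\end{equation}
Let $a(p,u):=(\rho\overline\psi)(p)\,(\rho\varphi)(h_up)$. By Lemma \ref{lem_Z}(a), both
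$a$ and $Za$ are bounded. Hence, on the set $\{|u|>u_0\}$, the function $b:=a/Z\tau$ is of
class $C^1$ and satisfies
\begin{equation}\label{eq_b}
|(1+Z)b|=\left|\frac{a+Za}{Z\tau}-\frac{a\,Z^2\tau}{(Z\tau)^2}\right|
\le\frac C{|u|}\le\frac{C\|\rho\|_\infty}{|\tau|}\,.
\end{equation}

Now take $w\in C^\infty_{\rm c}(\R)$ supported in $\{|t|>t_0\}$, where
$t_0:=\|\rho\|_\infty u_0$. By \eqref{eq_tau}, the function $w(\tau)$ has compact support
in $\{|u|>u_0\}$. We substitute $t=\tau(p,u)$ for each fixed $p$, and then apply Lemma
\ref{lem_Z}(c) to $F:=w(\tau)b$, for which $(1+Z)F=w'(\tau)a+w(\tau)(1+Z)b$. This gives
$$
\int_\R w\,c'\,\d t
=-\int_\R w'c\,\d t
=-\int w'(\tau)\,a\,\d m
=\int w(\tau)\,(1+Z)b\,\d m.
$$
Using \eqref{eq_b} and returning to the variable $t$, with
$\d u=f(h_up)\,\d t\le\|f\|_\infty\,\d t$, we obtain
$$
\left|\int_\R w\,c'\,\d t\right|\le C\int_\R\frac{|w(t)|}{|t|}\,\d t.
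$$
The function $c'(t)=i\big\langle\psi,\e^{it\widetilde H}\widetilde H\varphi\big\rangle$ is
continuous, so the claim follows by letting $w$ run through an approximate identity at any
point of $\{|t|>t_0\}$.
\end{proof}

We can now read off the spectral type. As in \cite{Tie15}, we also state the result for
the corresponding operator in $\ltwo(M,\mu)$.

\begin{Theorem}[Spectrum for compact surfaces]\label{thm_compact}
Let $f$ satisfy Assumption \ref{ass_f}; for instance, let
$f\in C^2\big(M;(0,\infty)\big)$. Then, $\ker(\widetilde H)=\C\cdot1$, and the spectrum
of $\widetilde H$ in $\ker(\widetilde H)^\perp$ is purely absolutely continuous. Likewise,
the closure $H$ in $\ltwo(M,\mu)$ of the operator $-if^{1/2}X_1f^{1/2}$ on $C^1(M)$ is
self-adjoint, has kernel $\C\cdot f^{-1/2}$, and has purely absolutely continuous spectrum
in $\ker(H)^\perp$.
\end{Theorem}

\begin{proof}
Let $E$ be the spectral measure of $\widetilde H$, let $\varphi,\psi\in C^1(M)$, and set
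$\sigma:=\langle\psi,E(\,\cdot\,)\varphi\rangle$. Since $\varphi\in\dom(\widetilde H)$,
the complex measure $\lambda\,\d\sigma(\lambda)$ is finite. Its Fourier transform
$\int_\R\e^{it\lambda}\lambda\,\d\sigma(\lambda)=-ic'(t)$ is bounded, and hence square
integrable by Lemma \ref{lem_decay}. By Plancherel's theorem, $\lambda\,\d\sigma(\lambda)$
is absolutely continuous. Thus $\langle\psi,E(B)\varphi\rangle=0$ for each Borel set
$B\subset\R\setminus\{0\}$ of Lebesgue measure zero, and $E(B)=0$ because $C^1(M)$ is dense
in $\widetilde\H$.

The kernel of $\widetilde H$ consists of the functions invariant under
$\{\widetilde h_t\}_{t\in\R}$. This flow has the same orbits as the ergodic flow
$\{h_u\}_{u\in\R}$, and $\rho\mu$ is equivalent to $\mu$. So it is ergodic, and
$\ker(\widetilde H)=\C\cdot1$.

Finally, multiplication by $f^{1/2}$ is a unitary operator
$\U:\ltwo(M,\mu)\to\widetilde\H$ which maps $C^1(M)$ onto itself, and
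$\U^*\widetilde H\U=-if^{1/2}X_1f^{1/2}$ on $C^1(M)$. Being a dense subspace of
$\widetilde\H$, contained in $\dom(\widetilde H)$ and invariant under
$\e^{it\widetilde H}$, the space $C^1(M)$ is a core for $\widetilde H$
\cite[Thm.~VIII.10]{RS80}. Therefore $H=\U^*\widetilde H\U$, which gives the last claim.
\end{proof}

Theorem \ref{thm_compact} was proved in \cite{FU12} for $f$ in a Sobolev space of order
$>11/2$, in \cite{Tie15} for $f$ of class $C^3$, and in \cite{Tie17} under Assumption
\ref{ass_f}. The last two proofs construct an averaged conjugate operator, establish its
essential self-adjointness, check the regularity of the resolvent with respect to it,
prove a positive commutator estimate, and conclude with Mourre's theorem. None of these
steps is needed above.

The closest proof is that of \cite{FU12}, together with its abstract version
\cite{Sim18}. The idea of proving square-integrable decay for coboundaries only (here, for
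$c'$ instead of $c$) is due to Forni and Ulcigrai. The bounds \eqref{eq_phase} are the
counterparts of their bounds on the velocity of a sheared geodesic arc and on its
derivative. That unique ergodicity without a rate is enough is known from
\cite{Tie15,Sim18}. Dividing by $Z\tau$ is the usual device of non-stationary phase, used
for skew products in \cite{ILR93}, and an integration by parts along $X_2$ on all of $M$
gives the short proof of mixing in \cite[Sec.~2]{Tie17}.

The simplification comes from integrating by parts on $M\times\R$, in the variable $u$. In
\cite{FU12,Sim18}, one computes the tangent flow of $\{\widetilde h_t\}_{t\in\R}$,
differentiates the resulting shear, and integrates by parts in time to see that a term of
apparent size $t^2$ has size $t$. One then runs the bootstrap on sufficiently short
geodesic arcs, and passes from these arcs to correlations. Here, the first three steps are
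replaced by the scaling rule of Lemma \ref{lem_Z}(b), and the last two by Lemma
\ref{lem_Z}(c). We do not reprove the finer results that the maximal spectral type is
Lebesgue \cite{FU12} and that the multiplicity is countable \cite{FFK21}.

%--------------------------------------------------------------------------------------
\section{Surfaces of finite volume}\label{sec_finite}
%--------------------------------------------------------------------------------------

We keep the notations of Section \ref{sec_compact}, but only suppose that the surface has
finite volume. The horocycle flow is still ergodic (see \cite{Hed39,BM00}), although
\eqref{eq_ue} may fail. We add to Assumption \ref{ass_f} the bounds which were automatic
in the compact case.

\begin{Assumption}[Bounded time change]\label{ass_bounded}
The function $f$ satisfies Assumption \ref{ass_f}, and $f$, $1/f$, $X_2f$ and $X_2^2f$ are
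bounded.
\end{Assumption}

The relations \eqref{eq_tau}, the definition of $\widetilde H$, Lemma \ref{lem_Z} and the
second bound in \eqref{eq_phase} remain valid, and
$C^1_{\rm c}(M)\subset\dom(\widetilde H)$. The first bound in \eqref{eq_phase} was needed
only over the support of $\psi$, and $\psi$ was differentiated only along geodesics. So we
call a Borel function $\psi:M\to\C$ \emph{admissible} if
\begin{enumerate}
\item[(i)] $s\mapsto\psi(g_sp)$ is of class $C^1$ for each $p\in M$, and $\psi$ and
$X_2\psi$ are bounded,
\item[(ii)] there are a closed set $K\subset M$ and $u_0>0$ such that $\psi=0$ outside $K$
and $|Z\tau(p,u)|\ge\kappa|u|/4$ for all $p\in K$ and $|u|\ge u_0$.
\end{enumerate}

\begin{Lemma}[Admissible functions]\label{lem_dense}
Let $f$ satisfy Assumption \ref{ass_bounded}. Then, the admissible functions are dense in
$\widetilde\H$.
\end{Lemma}

\begin{proof}
Since $Z\tau=I_{(1+X_2)\rho}$, Birkhoff's theorem shows that the closed sets
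$$
M_n:=\big\{p\in M\mid|Z\tau(p,u)|\ge\kappa|u|/2\hbox{ for all }|u|\ge n\big\},\qquad n\ge1,
$$
increase to a set of full measure. So it is enough to approximate a bounded Borel function
$\psi_0$ which vanishes outside some $M_n$.

Let $C_0:=\|(1+X_2)^2\rho\|_\infty$, and choose $\delta\in(0,\ln2)$ such that
$\kappa/2-C_0|\e^s-1|\ge\kappa\e^s/4$ for $|s|\le\delta$. Integrating the bound
$|Z^2\tau|\le C_0|u|$ along an orbit of $\{S_s\}_{s\in\R}$, we get for $p\in M_n$,
$|u|\ge n$ and $|s|\le\delta$
$$
|Z\tau(g_sp,\e^su)|\ge|Z\tau(p,u)|-C_0|\e^s-1|\,|u|\ge\kappa|\e^su|/4.
$$
Thus the inequality in (ii) holds on the closed set $K:=\bigcup_{|s|\le\delta}g_s(M_n)$,
with $u_0:=2n$.

For $k\in C^\infty_{\rm c}\big((-\delta,\delta)\big)$, the function
$\psi(p):=\int_\R k(r)\,\psi_0(g_{-r}p)\,\d r$ vanishes outside $K$. It satisfies (i)
because $\psi(g_sp)=\int_\R k(r+s)\,\psi_0(g_{-r}p)\,\d r$. When $k$ runs through an
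approximate identity at $0$, these admissible functions converge to $\psi_0$ in
$\ltwo(M,\mu)$, and hence in $\widetilde\H$.
\end{proof}

\begin{Theorem}[Spectrum for surfaces of finite volume]\label{thm_finite}
Let $f$ satisfy Assumption \ref{ass_bounded}. Then, $\ker(\widetilde H)=\C\cdot1$, and the
spectrum of $\widetilde H$ in $\ker(\widetilde H)^\perp$ is purely absolutely continuous.
\end{Theorem}

\begin{proof}
Let $\varphi\in C^1_{\rm c}(M)$, and let $\psi$ be admissible, with $K$ and $u_0$ as in
(ii). Define $c$, $a$ and $w$ as in Lemma \ref{lem_decay} and its proof, and read $Z$ as
the derivative along the orbits of $\{S_s\}_{s\in\R}$. The functions $a$ and $Za$ are
bounded by (i). On $\{|u|>u_0\}$, set $b:=a/Z\tau$ if $p\in K$ and $b:=0$ otherwise. Near
a point with $p\in K$, one has $Z\tau\ne0$ by continuity and $b=a/Z\tau$, since $a=0$
wherever $p\notin K$. Near any other point, one has $b=0$. So $b$ is of class $C^1$ along
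the orbits, and the computation \eqref{eq_b} gives $|(1+Z)b|\le C/|\tau|$.

The Borel function $F:=w(\tau)b$, extended by zero, is thus of class $C^1$ along the
orbits and vanishes for $|u|$ large, and both $F$ and $ZF$ are bounded. As $\mu$ is finite,
dominated convergence allows us to differentiate the identity
$\e^s\int F\circ S_s\,\d m=\int F\,\d m$, so that $\int(1+Z)F\,\d m=0$. The second
paragraph of the proof of Lemma \ref{lem_decay} now gives $|c'(t)|\le C/|t|$ for $|t|$
large.

Both $C^1_{\rm c}(M)$ and, by Lemma \ref{lem_dense}, the admissible functions are dense in
$\widetilde\H$. The first two paragraphs of the proof of Theorem \ref{thm_compact}
therefore apply with these choices of $\varphi$ and $\psi$, and prove the claim.
\end{proof}

For non-compact surfaces, absolute continuity was obtained in \cite{Tie12,Sim18} under
Kushnirenko's condition, which in the form used in \cite{Sim18} reads
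$\|X_2f/f\|_\infty<1$. We have not found Theorem \ref{thm_finite} in the literature
without a condition of this kind.

The proof of Theorem \ref{thm_finite} uses only that $\{h_u\}_{u\in\R}$ and
$\{g_s\}_{s\in\R}$ are smooth flows which preserve a probability measure and satisfy
\eqref{eq_com}, the first one being ergodic. It therefore applies to every ergodic
unipotent flow $h_up=p\exp(uN)$ on a quotient $\Gamma\backslash G$ of a connected
semisimple Lie group by a lattice. Indeed, the Jacobson--Morozov theorem provides an
element $D$ of the Lie algebra with $[N,D]=N$, and $g_sp:=p\exp(sD)$ satisfies
\eqref{eq_com}. For time changes satisfying Assumption \ref{ass_bounded}, this removes
Kushnirenko's condition from \cite[Thm.~2(a)]{Sim18}.

%--------------------------------------------------------------------------------------
\end{document}
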